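# The Complexity of Approximating the Lyapunov Spectrum of Invertible Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyapunov exponents are the growth rates of a product of independent random matrices. Tsitsiklis and Blondel proved in 1997 that no algorithm approximates them in general. Their instances are singular, whereas the classical theory concerns invertible matrices. We determine the complexity of the invertible case. We show that every exponent of a finite list of invertible rational matrices can be approximated in polynomial space, to an error given in binary. Conversely, deciding the sign of a prescribed exponent, given a lower bound on its modulus, is PSPACE-complete, already for two matrices selected by a fair coin. Finally, the smallest nonnegative exponent of a pair of symplectic matrices is PSPACE-hard to approximate within any polynomial factor.

**Keywords:** Lyapunov exponents, random matrix products, polynomial space

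## 1 Introduction

Consider the linear system $x_t=G_tx_{t-1}$, where the matrices $G_t$ are drawn independently from a finite list. Its long-run behaviour is described by the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. Their signs give the dimensions of the stable and unstable subspaces. For the symplectic transfer matrices of a disordered medium, the smallest nonnegative exponent is the inverse of the localization length [BL85].

The exponents are difficult to calculate. Kingman singled out the calculation of such limits as the leading unsolved problem of subadditive ergodic theory [Kin73]. They are routinely estimated by simulation [BGGS80], but algorithms with guaranteed error have relied on structure such as positivity [Pol10, JM19, PJ12] or rank one [AP19].

The usual explanation is the theorem of Tsitsiklis and Blondel that the top exponent of a pair of integer matrices is not algorithmically approximable [TB97]. That theorem rests on the undecidability of whether some product is zero, so it does not apply to invertible matrices. To our knowledge, no completeness result was known for them.

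In this paper we classify the computation of the spectrum for invertible rational matrices. The dimension and the index of the exponent are part of the input, and the error is written in binary.

### 1.1 Contributions

- **Approximating the spectrum.** Every exponent can be approximated in polynomial space. We assume no positivity, irreducibility or separation between exponents.
- **Deciding the sign of an exponent.** Given $k$ and a rational $\gamma>0$, it is PSPACE-complete to distinguish $\lambda_k\ge\gamma$ from $\lambda_k\le-\gamma$. This holds for two equiprobable matrices.
- **Approximating within a factor.** For symplectic pairs, it is PSPACE-hard to approximate the smallest nonnegative exponent within a factor $2^{I^c}$, where $I$ is the input length and $c>0$ is a constant.

The reduction uses an interior exponent. The sum of the first $k$ exponents measures the action of the matrices on $k$-dimensional subspaces, and this action can perform division. We use division to implement rejection sampling, and nested rejection sampling to iterate a circuit exponentially often. The index $k$ grows with the input. We do not prove hardness for $\lambda_1$ alone.

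**The relation to matrix mortality.** For nonnegative integer matrices, $\lambda_1=-\infty$ exactly when some product is zero, and this is PSPACE-complete to decide [KRS09]. There a single word decides the answer, however unlikely it is. For invertible matrices the exponents are determined by typical products of exponential length (Lemma 2). Our reduction must therefore make a typical random word carry out the computation.

## 2 Preliminaries

**Numbers and norms.** Rationals are written in binary and logarithms are natural. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum norm, and likewise for the induced operator norms. The singular values of $M$ are $\sigma_1(M)\ge\dots\ge\sigma_d(M)$.

### 2.1 Random matrix products

**Definition 1.** A *system* is a finite list of invertible rational $d\times d$ matrices with positive rational probabilities. A *fair pair* has two matrices, each of probability $1/2$. For independent samples $G_1,G_2,\dots$ put $M_N=G_N\cdots G_1$ and
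$$\lambda_k=\lim_{N\to\infty}\frac1N\,\mathbb E\log\sigma_k(M_N).$$

The limit exists, and it also holds almost surely without the expectation. This is the Furstenberg–Kesten theorem [FK60] applied to exterior powers, since $\|\wedge^kM\|=\sigma_1(M)\cdots\sigma_k(M)$. Multiplying all matrices by $a>0$ adds $\log a$ to every exponent.

Both our bounds use the following estimate, proved in Appendix A.

**Lemma 2.** There is an absolute constant $c$ with the following property. Let a system have description length $I$ and least probability $p$, and let $0<\varepsilon<1$. Then for all $k$ and all $N\ge(2^dI/(p\varepsilon))^c$,
$$\Bigl|\frac1N\,\mathbb E\log\sigma_k(M_N)-\lambda_k\Bigr|\le\varepsilon .$$

### 2.2 Cascades

The reduction passes through a register machine that can divide.

**Definition 3.** A *cascade* has registers $u_0,\dots,u_h\in\mathbb Q^m$, with $h\ge1$, all initially zero. Each letter $a$ of its finite alphabet has a level $j\in\{0,\dots,h\}$ and affine maps $\ell_a:\mathbb Q^m\to\mathbb Q$ and $\varphi_a:\mathbb Q^m\to\mathbb Q^m$. On reading $a$, the cascade does the following.

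1. If $j<h$, it adds $\varphi_a(u_j)/\ell_a(u_j)$ to $u_{j+1}$. If $j=h$, it reports the *gain* $\ell_a(u_h)$.
2. It sets $u_0,\dots,u_j$ to zero.

For a word $w$, let $\Gamma(w)$ be the product of the reported gains and $\#w$ their number.

Let $\hat\ell_a$ and $\hat\varphi_a$ be the linear maps on $\mathbb R^{1+m}$ with $\hat\ell_a(1,u)=\ell_a(u)$ and $\hat\varphi_a(1,u)=\varphi_a(u)$. For integers $N,K\ge2$, the cascade is *$(N,K)$-tame* if $|\hat\ell_a|,|\hat\varphi_a|\le K$ for all $a$ and, on every word of length at most $N$:

- all registers satisfy $|u_j|\le K$;
- every value $\ell_a(u_j)$ that is used has modulus in $[1/K,K]$;
- every gain is at least $1/2$.

### 2.3 Simulation of cascades by matrices

**Lemma 4.** Given an $(N,K)$-tame cascade, the numbers $N$ and $K$ in binary, and a positive rational distribution $\mu$ on the letters, one can compute in polynomial time a fair pair, an integer $R$ and a rational $\varrho\in(0,1]$ with the following properties.

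1. The $N$ coins that select $M_N$ determine a word $w$ of length at most $N$ and expected length at least $\varrho(N-R)$. Given its length, its letters are independent with law $\mu$.
2. There is a number $\Lambda$ such that, for $k=h+1$ and every outcome of the coins,
$$|\log\sigma_k(M_N)-\log\Gamma(w)|\le\Lambda,\qquad \log\sigma_{k+1}(M_N)\le\Lambda-\#w\cdot\log2 .$$
3. The numbers $R$ and $\varrho$ are computed from $\mu$ alone. The dimension of the pair, $R$ and $\Lambda/\log(NK)$ are polynomially bounded in $h$, $m$ and the description length of $\mu$.

The register $u_j$ is represented by the line through $(1,u_j)$. Expanding a coordinate strongly imposes a linear equation between two such lines, and solving that equation performs the division. The proof is in Appendix B.

### 2.4 Problems of deciding and approximating exponents

**Definition 5.** The problem Approximate-$\lambda$ takes a system, an index $k$ and a rational $\varepsilon>0$, and asks for a rational within $\varepsilon$ of $\lambda_k$.

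**Definition 6.** The promise problem Sign-$\lambda$ takes a system, an index $k$ and a rational $\gamma>0$ with $|\lambda_k|\ge\gamma$, and asks whether $\lambda_k>0$.

### 2.5 The class PSPACE

The problem Iterate takes a circuit of NAND gates computing $f:\{0,1\}^n\to\{0,1\}^n$, with $n\ge1$, and asks whether the $2^n$-fold iterate satisfies $f^{2^n}(0^n)=1^n$. It is PSPACE-complete. For hardness, let $f$ be the transition function of a space-bounded machine, with initial configuration $0^n$ and absorbing accepting configuration $1^n$.

Iterated products and characteristic polynomials of integer matrices are computable in logspace-uniform $\mathrm{NC}^2$ [Ber84, Coo85], hence in polylogarithmic space [Bor77]. They therefore take polynomial space on exponentially long inputs whose bits can be generated in polynomial space.

## 3 The complexity of computing an exponent

**Theorem 7.** Sign-$\lambda$ is PSPACE-complete under polynomial-time many-one reductions. Approximate-$\lambda$ is solvable in polynomial space and is PSPACE-hard. Both lower bounds hold for fair pairs.

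Approximation with error $\gamma/2$ decides Sign-$\lambda$. It therefore suffices to give an algorithm for Approximate-$\lambda$ and a reduction to Sign-$\lambda$.

### 3.1 Approximate-$\lambda$ is solvable in polynomial space

Lemma 2 leaves an average over doubly exponentially many products. We replace it by an average over exponentially many, using two standard facts.

- Any $n\ge m$ real polynomials of degree at most $D$ in $m$ variables have at most $(8eDn/m)^m$ sign patterns in $\{-,0,+\}^n$ [War68, GJ95].
- If $t\ge4$ is even and $S$ is a sum of $n$ $t$-wise independent variables in $[0,1]$, then $\Pr[|S-\mathbb ES|>A]\le2(nt/A^2)^{t/2}$ [BR94].

Scale the matrices to be integral, and let $L$ be a polynomially bounded integer such that their norms are at most $e^L$. Let $P(M)$ be the sum of the squared $k\times k$ minors of $M$, so that
$$\|\wedge^kM\|^2\le P(M)\le2^d\|\wedge^kM\|^2 .$$
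Take $N=2^r$, where $r$ is a sufficiently large polynomial in the input length. By Lemma 2 it suffices to compute $\mathbb E\log P(M_N)$ with error $O(1)$, for the indices $k$ and $k-1$. Every product of $N$ factors satisfies $0\le\log P\le Y$, where $Y=d+2dLN$.

A *test* is a condition $P(XMX')>y$ on a matrix $M$, with real parameters $X,X',y$. Let $\operatorname{dist}(\nu,\nu')$ be the supremum, over tests, of the difference between their probabilities under $\nu$ and $\nu'$. Write $\nu*\nu$ for the law of a product of two independent samples. Tests are closed under multiplying $M$ on either side by a fixed matrix. Replacing one factor at a time therefore gives
$$\operatorname{dist}(\nu*\nu,\nu'*\nu')\le2\operatorname{dist}(\nu,\nu').\tag{1}$$

Put $\delta=1/(2NY)$, $m=2d^2+1$ and $t=16m$. Choose a polynomially bounded $s\ge5$ such that $2^{s/2}\ge t/\delta^2$ and $2^s\delta$ is at least the number of matrices. Let $W_0$ map the field $\mathbb F_{2^s}$ to the matrices, so that its value at a uniform point is within $\delta$ of the given distribution in total variation. Draw independent uniform polynomials $g_i,g_i'$ of degree less than $t$ over this field, and define
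$$W_i(x)=W_{i-1}(g_i(x))\,W_{i-1}(g_i'(x)),\qquad i=1,\dots,r.$$
Let $\nu_i$ be the law of $W_i(x)$ for uniform $x$, with the polynomials fixed.

**Claim.** Given $W_{i-1}$, we have $\operatorname{dist}(\nu_i,\nu_{i-1}*\nu_{i-1})\le\delta$ with probability at least $1-\delta$.

*Proof.* For fixed $M$, the expression $P(XMX')-y$ has degree at most $4d$ in $m$ variables. So the tests define at most $2^{3sm}$ subsets of the $2^{2s}$ pairs of arguments of $W_{i-1}$. The pairs $(g_i(x),g_i'(x))$ are uniform and $t$-wise independent as $x$ varies. The frequency of any one subset therefore deviates by more than $\delta$ with probability at most
$$2\bigl(t/(\delta^22^s)\bigr)^{t/2}\le2^{1-4sm}.$$
A union bound gives failure probability at most $2^{1-sm}\le\delta$. ∎

By (1), with probability at least $1-r\delta$ the law $\nu_r$ is within distance $2N\delta$ of the law of $M_N$. Integrating tail probabilities shows that the two expectations of $\log P$ then differ by at most $2N\delta Y=1$. The exceptional choices contribute at most $r\delta Y\le1$.

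The algorithm enumerates all choices of the polynomials and of $x$, and averages the bit length of $P(W_r(x))$. Each choice has polynomially many bits. Any of the $N$ factors of $W_r(x)$ is found by $r$ polynomial evaluations. Up to sign, $P(M)$ is a coefficient of the characteristic polynomial of $M^{\mathsf T}M$. By Section 2.5, the whole computation takes polynomial space.

### 3.2 PSPACE-hardness of Sign-$\lambda$

We first reduce Iterate to the gain of a cascade on a random word.

**Lemma 8.** From an instance $f$ of Iterate one can compute in polynomial time $h$, $m$ and an alphabet with a distribution $\mu$, in which exactly one letter $F$ has level $h$. Given also $N\ge100$, one can compute in time $\operatorname{poly}(|f|,\log N)$ an $(N,K)$-tame cascade with these data and $\log K\le\operatorname{poly}(|f|)\log N$, such that:

1. If $f$ is a no-instance, then $1/2\le\Gamma(w)\le2$ for every word $w$ of length at most $N$.
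2. If $f$ is a yes-instance, then a $\mu$-random word of length $N'\le N$ satisfies $\mathbb E\log\Gamma(w)\ge\mu(F)N'/2-2$.

*Proof.* We describe an exact sampling procedure, choose $\mu$, and then implement the procedure as a cascade.

**The procedure.** There are stages $s=0,\dots,n$. Stage $s$ will produce vectors $(1,x,f^{2^s}(x))$. It has a set of variables, including two $n$-tuples $x$ and $z$, and some linear equations.

- Stage $0$ has a variable for each wire of $f$, with inputs $x$ and outputs $z$. Each gate $g=\mathrm{NAND}(g_1,g_2)$ has a further variable $g'$ and the equation $g_1+g_2+2g-g'=2$. For each $x$ there is exactly one Boolean solution, and it has $z=f(x)$.
- Each stage $s\ge1$ has three $n$-tuples of variables $x,y,z$. Stage $n$ has the equations $x=0^n$ and $z=1^n$.

Each stage has a *workspace* and a *list*. The workspace holds counters $c_{g,0}$ and $c_{g,1}$ for every variable $g$, and the value of $g$ is taken to be $c_{g,1}$. We add the equations $c_{g,0}+c_{g,1}=1$. For $s\ge1$ the workspace also holds counters $n_1,n_2$ and vectors $V_1,V_2\in\mathbb Q^{2n+1}$, and we add the equations
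$$V_1=(1,x,y),\qquad V_2=(1,y,z),\qquad n_1=1,\qquad n_2=1.$$

The letters of stage $s$ are the following.

- The *token* $(g,b)$ increments $c_{g,b}$.
- For $s\ge1$ and $i\in\{1,2\}$, the *delivery* $D_i$ increments $n_i$ and adds the average of the list of stage $s-1$ to $V_i$. An empty list has average zero.
- The *check* $T$ accepts if all equations of the stage hold, and in that case appends $(1,x,z)$ to the list of stage $s$. In either case it then clears the workspace.

After acting, every letter clears the workspaces and lists of all earlier stages. The letter $F$ forms a stage $n+1$ on its own and clears everything.

Call a list *pure* if it is nonempty and its entries are all equal. An average of Boolean vectors is Boolean only if they are equal. So a check of stage $s\ge1$ accepts only if both deliveries came from pure lists. By induction, every entry of the list of stage $s$ has the form $(1,x,f^{2^s}(x))$. In a no-instance the list of stage $n$ is always empty.

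**The distribution.** Put $\omega=1/(2^n(2^n+1))$. Let $1/\pi_s$ be the number of letters of stage $s$, and let $l_s$ be its number of variables plus its number of deliveries. Define
$$\kappa_0=l_0!\,\pi_0^{l_0+1},\qquad\kappa_s=l_s!\,\pi_s^{l_s+1}\omega^2\ \ (s\ge1),\qquad\beta_s=\frac{\kappa_s}{1+\kappa_s}.$$
We specify $\mu$ by conditioning on the stage being at least $s$. Each token and delivery of stage $s$ then has probability $\pi_s$, its check has probability $\pi_s(1-\beta_s)$, and the later stages share the remaining $\pi_s\beta_s$. All these numbers have polynomial length.

An *$s$-run* starts from the initial state, reads random letters, and stops just before the first letter of a stage later than $s$.

**Claim.** For $s<n$ and each $x$, an $s$-run ends with the list of stage $s$ pure with entry $(1,x,f^{2^s}(x))$ with probability exactly $\omega$. In a yes-instance, an $n$-run ends with the list of stage $n$ nonempty with probability $1/2$.

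We use induction on $s$. Consider the subsequence of letters of stage at least $s$. For $s\ge1$, the gaps preceding these letters are independent $(s-1)$-runs, and they are independent of the subsequence. Cut the subsequence after each check of stage $s$ and each letter of a later stage. The resulting *trials*, together with their gaps, are independent and identically distributed. A trial ends the run with probability $\beta_s$.

Let $s<n$ and fix $x$, which determines the only acceptable values of all variables. A trial appends $(1,x,f^{2^s}(x))$ exactly when the following hold:

- it consists of the $l_s$ required tokens and deliveries, in any order, followed by the check;
- each delivery finds the required pure list.

By induction this has probability $\kappa_s(1-\beta_s)=\beta_s$. So, among trials that append an entry or end the run, the $2^n+1$ outcomes are equally likely. The probability in the claim is
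$$\sum_{i\ge1}(2^n+1)^{-i-1}=\omega .$$
For $s=n$ in a yes-instance, the same calculation applies to $x=0^n$, and no other $x$ is accepted. There are then two equally likely outcomes. This proves the claim.

Call an occurrence of $F$ *good* if it finds the list of stage $n$ nonempty. An $n$-run begins at the first letter and after each $F$. In expectation, at least $\mu(F)N'$ runs begin within the first $N'$ letters, and at most one of them is unfinished. So in a yes-instance
$$\mathbb E[\text{number of good occurrences}]\ge\mu(F)N'/2-1.\tag{2}$$

**The cascade.** Let $E$ bound the number of scalar equations of a stage. Let $r_1,r_2,\dots$ be the differences between their two sides, with the equations for $V_1$ and $V_2$ listed first. Put
$$\tau=\sum_iN^{3i}r_i,\qquad\theta=N^{-3E-4},\qquad\varepsilon_s=\theta^{3(n+1-s)}.$$

Consider the exact procedure on a word of length at most $N$. Every $|r_i|$ is at most $5N$. If a check accepts, then $\tau=0$. If it rejects, the last nonzero $r_i$ has modulus at least $1/N$. Indeed, either it is an integer, or $n_1=n_2=1$ and it is a fraction with denominator at most $N$. Hence a rejecting check has $|\tau|\ge N^2-10N\ge3$.

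Let $h=2n+2$. Register $0$ is unused, and register $2s+1$ is the workspace of stage $s$. Register $2s+2$ replaces the list by a single vector $U\in\mathbb Q^{2n+1}$, with first coordinate $U_0$. All registers are padded to a common length $m$. The letters of stage $s$, and the letter $F$, act as follows.

| Letter | Level | $\ell$ | Effect of $\varphi/\ell$ |
|---|---|---|---|
| $(g,b)$ | $2s$ | $1$ | adds $1$ to $c_{g,b}$ |
| $D_i$ | $2s$ | $1+U_0$ | adds $1$ to $n_i$ and $U/(1+U_0)$ to $V_i$ |
| $T$ | $2s+1$ | $\tau+\varepsilon_s$ | adds $\theta\,(1,x,z)/(\tau+\varepsilon_s)$ to $U$ |
| $F$ | $h$ | $1+U_0$ | none |

In each row, $\ell$ and $\varphi$ are affine in the register being read. The cascade clears the same data as the procedure, and its counters are exact. Only $V_1$ and $V_2$ can differ from their exact values.

**Claim.** On words of length at most $N$, at each check of stage $s$, the cascade has $|\tau|\le\theta\varepsilon_s$ if the procedure accepts and $|\tau|\ge2$ if it rejects.

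Stage $0$ is exact. Assume the claim for stage $s$. Rejecting checks contribute to $U$ a vector $J$ with $|J|\le\theta N^2$. Accepting checks contribute the entries of the list, with positive weights. These weights are at least $\theta/(2\varepsilon_s)$ and agree up to a factor $1+3\theta$.

If the list is empty, a delivery has norm at most $2\theta N^2$. Otherwise, let $\Omega$ be the total weight and $A$ the weighted average of the entries. Then
$$\Bigl|\frac U{1+U_0}-A\Bigr|=\frac{|J-(1+J_0)A|}{\Omega+1+J_0}\le\frac2\Omega\le\frac{4\varepsilon_s}\theta .$$
The vector $A$ is within $3\theta$ of the unweighted average, and equals it when the list is pure. So every delivery has error at most $2\theta N^2$, and a delivery from a pure list has error at most $4\varepsilon_s/\theta$.

At stage $s+1$, the error in $\tau$ is therefore at most $2N^{3E}\cdot N\cdot2\theta N^2\le1$. This settles rejecting checks. An accepting check has one pure delivery in each of $V_1$ and $V_2$, so
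$$|\tau|\le2N^{3E}\cdot4\varepsilon_s/\theta=8N^{3E}\theta^2\varepsilon_{s+1}\le\theta\varepsilon_{s+1}.$$
This proves the claim.

Consequently, a good occurrence of $F$ has gain at least $\theta/(2\varepsilon_n)\ge3$. Every other gain is within $N^{-2}$ of $1$, so the product of the other gains lies in $[1/2,2]$. Together with (2), this gives both assertions of the lemma.

It remains to check tameness. Every denominator has modulus at least $\varepsilon_0/2$. The vectors $U$ are bounded by $2N\theta/\varepsilon_0+1$. The workspaces, the values of $\tau$ and the norms of the maps are bounded by $1/\theta$. So the cascade is tame with $K=\theta^{-3n-4}$. ∎

**Remark 9.** The weights of accepting checks are controlled only to relative error $\theta$. Dividing by the total weight cancels this error on pure lists. This is why $\log(1/\varepsilon_s)$ changes additively from stage to stage, and the coefficients have polynomial length.

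**Lemma 10.** From an instance $f$ of Iterate and an integer $b\ge1$ in unary, one can compute in polynomial time a fair pair, an index $k$ and a rational $\gamma\in(0,1/8]$ such that $\lambda_{k+1}\le-\gamma$ and
$$\lambda_k\ge\gamma\ \text{ for a yes-instance},\qquad|\lambda_k|\le2^{-b}\gamma\ \text{ for a no-instance}.$$

*Proof.* Apply Lemma 8 and then Lemma 4. Put $\gamma=\varrho\mu(F)/8$ and $\varepsilon=2^{-b-1}\gamma$, which do not depend on $N$.

The dimension of the pair is at most $\operatorname{poly}(|f|)$ for every $N$. Its description length and $\Lambda$ are at most $\operatorname{poly}(|f|,\log N)$. We can therefore choose $N=2^{\operatorname{poly}(|f|,b)}\ge\max(100,2R)$ so that Lemma 2 applies with error $\varepsilon$ and $(\Lambda+2)/N\le\varepsilon$.

The word $w$ has expected length at least $\varrho N/2$, so $\mathbb E\,\#w\ge4\gamma N$. Hence $\lambda_{k+1}\le-4\gamma\log2+2\varepsilon\le-\gamma$. In a yes-instance, $\mathbb E\log\Gamma(w)\ge2\gamma N-2$, so $\lambda_k\ge2\gamma-2\varepsilon\ge\gamma$. In a no-instance, $|\log\Gamma(w)|\le1$, so $|\lambda_k|\le2\varepsilon$. ∎

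To finish the proof of Theorem 7, take $b=2$ and multiply both matrices by $1-\gamma/2$. This lowers every exponent by an amount between $\gamma/2$ and $3\gamma/4$. Yes-instances now have $\lambda_k\ge\gamma/4$, and no-instances have $\lambda_k\le-\gamma/4$. ∎

## 4 Inapproximability of the smallest nonnegative exponent

The exponents of a symplectic system come in pairs $\pm\lambda$. In applications one often needs only the order of magnitude of the smallest nonnegative one. This is also hard to find.

**Theorem 11.** There is a constant $c>0$ such that, for fair pairs of rational symplectic matrices of description length $I$, approximating the smallest nonnegative exponent within a factor $2^{I^c}$ is PSPACE-hard.

*Proof.* Apply Lemma 10 with $b=|f|$, and replace each matrix $B$ by the symplectic matrix $\operatorname{diag}(B,(B^{\mathsf T})^{-1})$. The new exponents are the numbers $\pm\lambda_i$, so the smallest nonnegative one is $\min_i|\lambda_i|$. It is at least $\gamma$ in a yes-instance and at most $2^{-b}\gamma$ in a no-instance. Since $I\le|f|^{O(1)}$, a small enough $c$ gives $2^{I^c}<2^{b/2}$ for all large instances. An approximation within this factor separates the two cases. ∎

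The total expansion rate has the same complexity as an individual exponent.

**Corollary 12.** Approximating $\sum_i\max(\lambda_i,0)$ to an error given in binary is possible in polynomial space. For fair pairs it is PSPACE-hard under reductions with two queries.

*Proof.* The upper bound follows from Theorem 7. For hardness, apply Lemma 10 with $b=2$, and scale the pair once by $1-\gamma/4$ and once by $1-\gamma/2$. Let $\Delta\ge\gamma/4$ be the difference of the logarithms of these factors. The two sums differ by $k\Delta$ in a yes-instance and by at most $(k-1)\Delta$ in a no-instance. ∎

## 5 Related work

The closest earlier result is that of Tsitsiklis and Blondel [TB97], discussed above. Altschuler and Parrilo [AP19] give a formula for the top exponent of rank-one matrices, and show that choosing the probabilities to make it negative is NP-hard. In our problems the probabilities are given.

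For positive matrices, Pollicott [Pol10] gives a rapidly convergent method for the top exponent, and Jurga and Morris [JM19] make its error effective. Protasov and Jungers [PJ12] give converging upper and lower bounds for broad classes of nonnegative matrices. Sutter, Fawzi and Renner [SFR19] bound the extreme exponents of general products. Avila, Eskin and Viana [AEV23] prove that the exponents of invertible matrices depend continuously on the distribution, and Hölder regularity is studied in, for example, [Bar26]. We need explicit dependence on the dimension and the bit length, so we prove Lemma 2 directly.

Kiefer [Kie18] approximates the total variation distance of hidden Markov models in polynomial space, using floating-point products of nonnegative matrices. Signed products can cancel, so we use exact arithmetic on a small family of products.

Several ingredients have established origins. The recursion in Section 3.1 is modelled on Nisan's generator [Nis92], with a count of sign patterns replacing a count of machine states. The doubling in Lemma 8 is Savitch's [Sav70]. Arora, Rabani and Vazirani [ARV94] showed that repeatedly combining independent samples can simulate polynomial space. Their combination rule is nonlinear, whereas ours has to be realized by linear maps. Appendix A uses a quantitative form of the subspace-of-maximal-mass argument that goes back to Furstenberg [Fur63], and a greedy covering of the kind used to prove the subadditive ergodic theorem [Ste89].

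## 6 Conclusions and future work

**The spectrum of invertible matrices.** Approximating the Lyapunov spectrum of invertible rational matrices is complete for polynomial space. Unless P = PSPACE, no method computes it in time polynomial in the input length and the number of requested digits.

**The top exponent.** Our upper bound covers $\lambda_1$, but the lower bound needs a growing index. Passing to $\wedge^k$ turns the sum of the first $k$ exponents into a top exponent, at an exponential cost in dimension. We leave open whether $\lambda_1$ is PSPACE-hard.

**Structured matrices.** Theorem 11 concerns general symplectic matrices. We do not know whether it holds for the transfer matrices of the Anderson model on a strip.

## Appendix A. Convergence of finite products

We prove Lemma 2. Clear denominators and pass to an exterior power. This gives invertible integer matrices of dimension $D\le2^d$ with $\|G^{\pm1}\|\le e^L$, where $1\le L\le\operatorname{poly}(I)$. Let $\lambda$ be their top exponent. Subadditivity gives $\mathbb E\log\|M_N\|\ge\lambda N$. We show that
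$$\mathbb E\log\|M_N\|\le(\lambda+3\varepsilon)N\quad\text{for all }N\ge\operatorname{poly}(D,L,1/p,1/\varepsilon).\tag{3}$$
Applying this to $\wedge^k$ and $\wedge^{k-1}$, with $\varepsilon/3$ in place of $\varepsilon$, proves the lemma.

By a unitary change of basis, put all matrices in block upper triangular form, with diagonal blocks that are irreducible over $\mathbb C$. Write $\psi(G)$ for one of the diagonal blocks of $G$. Then $\|\psi(G)^{\pm1}\|\le e^L$.

### A.1 Escaping a hyperplane

Let $T=\lceil D^4/p\rceil$. Let $J$ be a random product whose length is uniform on $\{0,\dots,T-1\}$.

**Lemma 13.** There is $Q=\operatorname{poly}(D,L,1/p)$ such that, for every block $\psi$ and all unit vectors $v,w$,
$$\Pr\bigl[\,|w^*\psi(J)v|\ge e^{-Q}\,\bigr]\ge D^{-4}.$$

*Proof.* Let $\mathcal A$ be the full matrix algebra of the block, and let $E\le D^2$ be its dimension. For a subspace $V\subseteq\mathcal A$, put
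$$\nu(V)=\Pr[\psi(J)\in V],\qquad\Psi(V)=\nu(V)+(1-\dim V/E)^2 .$$
The function $\Psi$ takes finitely many values. Let $V$ maximize it. If $V'\ne V$ has the same dimension, then
$$\Psi(V)+\Psi(V')+2/E^2\le\Psi(V\cap V')+\Psi(V+V')\le2\Psi(V),$$
so $\nu(V')\le\nu(V)-2/E^2$.

Suppose that left multiplication by some $\psi(G)$ moves $V$. For a fresh random factor $G$ we then get $\Pr[\psi(GJ)\in V]\le\nu(V)-2p/E^2$. This is impossible, because the laws of $GJ$ and $J$ are within $1/T<2p/E^2$ in total variation.

By Burnside's theorem the products span $\mathcal A$, so $V$ is a left ideal. Either $\nu(V)=0$, or $V$ contains an invertible matrix and equals $\mathcal A$. In both cases $\Psi(V)\le1$. It follows that every proper subspace has mass at most $1-D^{-4}$.

Thus any set of values of $J$ with probability greater than $1-D^{-4}$ contains products $J_1,\dots,J_E$ whose images form a basis of $\mathcal A$. It suffices to show that one of them satisfies the inequality in the lemma.

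The matrix $\Theta=(\operatorname{tr}\psi(J_aJ_b))_{a,b}$ is nonsingular, since the trace form is nondegenerate. Its entries are sums of eigenvalues of integer matrices, so $\det\Theta$ is an algebraic integer. By the Jordan–Hölder theorem, a field automorphism of $\mathbb C$ sends $\psi$ to a representation equivalent to one of the diagonal blocks. So $\det\Theta$ has at most $D$ conjugates, each of modulus at most $H=(D^3e^{2LT})^{D^2}$. Their product is a nonzero integer, and hence $|\det\Theta|\ge H^{1-D}$.

Write $wv^*=\sum_ac_a\psi(J_a)$. Taking traces against each $\psi(J_b)$ and applying Cramer's rule gives $|c_a|\le H^D$. Since $\sum_ac_a\,w^*\psi(J_a)v=1$, some $a$ has $|w^*\psi(J_a)v|\ge1/(D^2H^D)$. Take $Q=\log(D^2H^D)$. ∎

### A.2 Sustained fast growth is rare

Put $\kappa=\lambda+\varepsilon$, so that $|\kappa|\le2L$, and put $C=Q+4LT$. Call a sequence $G_1,\dots,G_n$ *fast for $\psi$* if there are nonzero vectors $w_0,\dots,w_n$ such that
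$$w_{t-1}=\psi(G_t)^*w_t\quad\text{and}\quad\|w_0\|\ge e^{\kappa t}\|w_t\|\qquad(1\le t\le n).$$

**Lemma 14.** The probability $\phi$ that a random sequence of length $n$ is fast for $\psi$ is at most $CD^4/(\varepsilon n)$.

*Proof.* Assume $\phi>0$. Follow a nonzero vector under the matrices $\psi(G_t)$, and divide time into *attempts*. An attempt starting at $v$ first applies a number of factors chosen uniformly from $\{0,\dots,T-1\}$. Call their product $J$. It then applies further factors one at a time, and stops after the $t$-th if $t=n$ or the current norm is below $e^{\kappa t-Q}\|v\|$.

Just before its last step, the norm is at least $e^{\kappa(t-1)-Q-LT}\|v\|$. So an attempt of total length $l$ increases the logarithm of the norm by at least $\kappa l-C$.

Suppose the $n$ factors following $J$ are fast, with witnesses scaled so that $\|w_0\|=1$. Suppose also that $|w_0^*\psi(J)v|\ge e^{-Q}\|v\|$. Then for every $t\le n$,
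$$\|\psi(G_t\cdots G_1J)v\|\ge\frac{|w_0^*\psi(J)v|}{\|w_t\|}\ge e^{\kappa t-Q}\|v\|,$$
and the attempt reaches $t=n$. Those $n$ factors are independent of $J$. By Lemma 13, the expected length of an attempt, given all earlier attempts, is at least $n\phi/D^4$.

The lengths are bounded. By the strong law for bounded martingale differences, the long-run number of attempts per factor is almost surely at most $D^4/(n\phi)$. The vector cannot grow at a rate above $\lambda$, so $\lambda\ge\kappa-CD^4/(n\phi)$. ∎

### A.3 Proof of (3)

Call a position $t$ *fast* if $G_{t+1},\dots,G_{t+n}$ is fast for some block. We claim that, for every block and all $a\le b$,
$$\log\|\psi(G_b\cdots G_{a+1})\|\le\kappa(b-a)+3L\bigl(n+\text{number of fast positions in }[a,b)\bigr).\tag{4}$$

Choose a unit vector $w_b$ on which the adjoint of this product attains its norm. Put $w_{t-1}=\psi(G_t)^*w_t$ and $y_t=-\log\|w_t\|$, so that the left side of (4) is $y_b-y_a$. Move from $a$ to $b$ as follows. If $t$ is not fast and $t+n\le b$, some $i\in\{1,\dots,n\}$ has $y_{t+i}-y_t<\kappa i$, and we jump to $t+i$. Otherwise we advance one step, and $y$ increases by at most $L\le\kappa+3L$. Summing proves (4).

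Expand $M_N$ over monotone sequences of block indices. There are at most $(N+2)^D$ terms. Each is a product of at most $D$ stretches within diagonal blocks and fewer than $D$ off-diagonal blocks. If $\Phi$ is the number of fast positions in $[0,N)$, then (4) gives
$$\log\|M_N\|\le\kappa N+3L\Phi+3LD(n+1)+D\log(N+2).$$
Take $n=\lceil3LCD^5/\varepsilon^2\rceil$. Lemma 14 and a union bound over the blocks give $3L\,\mathbb E\Phi\le\varepsilon N$. The last two terms sum to at most $\varepsilon N$ once $N\ge\operatorname{poly}(D,L,1/p,1/\varepsilon)$. This proves (3). ∎

## Appendix B. From cascades to fair pairs

We prove Lemma 4. We first assign a matrix to each letter and prove an estimate that tolerates errors. We then use that tolerance to pass to two invertible matrices.

### B.1 One matrix for each letter

A vector $\xi$ has coordinates $(\alpha_j,v_j)\in\mathbb R\times\mathbb R^m$ for $j=0,\dots,h$. Fix $\eta\in(0,1]$. The matrix $A_a$ of a letter of level $j$ sets
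$$\alpha_i'=\alpha_i/\eta\quad(i<j),\qquad v_i'=0\quad(i\le j).$$
If $j<h$, it also sets
$$\alpha_j'=\bigl(\hat\ell_a(\alpha_j,v_j)-\alpha_{j+1}\bigr)/\eta,\qquad v_{j+1}'=v_{j+1}+\hat\varphi_a(\alpha_j,v_j).$$
If $j=h$, it also sets $\alpha_h'=\hat\ell_a(\alpha_h,v_h)$. All other coordinates are unchanged. We allow a *blank* symbol, which the cascade ignores and whose matrix is the identity.

**Lemma 15.** There is an absolute integer constant $c$ such that the following holds for every $(N,K)$-tame cascade, with $C=(NK)^{ch}$ and $\eta=1/C$.

Let $a_1,\dots,a_N$ be letters or blanks. Let $\rho_t$ lie between $1/2$ and the reported gain if $a_t$ has level $h$, and let $\rho_t=1$ otherwise. If $|\xi(t)-\rho_t^{-1}A_{a_t}\xi(t-1)|\le Z$ for all $t$, then
$$\max_t|\xi(t)|\le C\Bigl(|v(0)|+\max_{j<h}|\alpha_j(N)|+|\alpha_h(N)|+Z\Bigr).$$
If $\rho_t$ equals the gain at every letter of level $h$, the bound also holds with $\alpha_h(0)$ in place of $\alpha_h(N)$.

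*Proof.* Put $S=\max_t|\xi(t)|$ and $Y=|v(0)|+Z+\eta S$. We write $\lesssim$ for inequality up to a factor $(NK)^{O(h)}$ that does not depend on $\eta$. Let $u_j(t)$ be the registers of the cascade, and put $e_j=v_j-\alpha_ju_j$. Initially $|e_j|\le Y$.

*The vectors $e_j$.* Consider a letter of level $j<h$, and write $\ell=\ell_a(u_j)$ and $\varphi=\varphi_a(u_j)$. We have $\hat\ell_a(\alpha_j,v_j)=\ell\alpha_j+\hat\ell_a(0,e_j)$ and $|\alpha_j'|\le S$. So the values before the step satisfy
$$|\ell\alpha_j-\alpha_{j+1}|\le K|e_j|+Y.\tag{5}$$
Up to an error of at most $(1+K)Z$, the step adds to $e_{j+1}$ the vector
$$\hat\varphi_a(0,e_j)+(\ell\alpha_j-\alpha_{j+1})\,\varphi/\ell .$$
Since $\varphi/\ell$ is a difference of two register values, $|\varphi/\ell|\le2K$. Hence $|e_{j+1}|$ increases by at most $4K^2(|e_j|+Y)$.

A step that clears register $i$ leaves $|e_i|\le Z$. A step that neither clears it nor adds to it changes $e_i$ by at most $(1+K)Z$. There are $N$ steps, so induction on $j$ gives $|e_j(t)|\lesssim Y$ for all $j$ and $t$.

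*The coordinate $\alpha_h$.* A letter of level $h$ with gain $\ell$ multiplies $\alpha_h$ by $\ell/\rho_t\ge1$, with error at most $2K|e_h|+Z$. Other steps change it by at most $Z$. Going backwards in time gives $|\alpha_h(t)|\lesssim|\alpha_h(N)|+Y$. If all these multipliers equal $1$, going forwards gives the same bound with $\alpha_h(0)$.

*The coordinates $\alpha_j$ for $j<h$.* Until register $j$ is next cleared, $\alpha_j$ changes by at most $NZ$ in total. There are three cases.

- If it is never cleared again, its last value is $\alpha_j(N)$.
- If a letter of higher level clears it, then just before that step $|\alpha_j|\le\eta\rho_t(S+Z)\le KY$.
- If a letter of level $j$ clears it, then (5) gives $|\alpha_j|\le K(|\alpha_{j+1}|+K|e_j|+Y)$ just before that step.

Descending induction on $j$ now bounds all the $\alpha_j$. Since $v_j=e_j+\alpha_ju_j$, we obtain
$$S\lesssim\max_{j<h}|\alpha_j(N)|+|\alpha_h(N)|+|v(0)|+Z+\eta S,$$
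and likewise with $\alpha_h(0)$ when the $\rho_t$ equal the gains. Choose $c$ so that the implied factor is at most $C/2$. The last term then contributes at most $S/2$, and the lemma follows. ∎

### B.2 Generating the letters from fair coins

Let $\Delta$ be a common denominator of $\mu$, and let $r$ be least with $2^r>\Delta$. Assign to each letter $a$ an interval of $\mu(a)\Delta$ integers, so that the intervals partition $\{0,\dots,\Delta-1\}$. A *codeword* is a string
$$110\,b_10\,b_20\cdots b_r0$$
of length $R=2r+3$, and its value is the binary number $b_1\cdots b_r$. At time $t$ we emit the letter $a$ if the last $R$ coins form a codeword with value in the interval of $a$. Otherwise we emit a blank. Let $w$ be the word of emitted letters.

Two codewords cannot overlap, because $11$ occurs only at the start of a codeword and the last symbol is $0$. Changing the value of an occurrence therefore creates and destroys no other occurrence. So, given the emission times, the letters are independent with law $\mu$. Each time $t\ge R$ emits a letter with probability $\varrho=\Delta2^{-R}$. This proves part 1 of Lemma 4.

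The emissions are produced by a deterministic automaton with polynomially many states. It tracks the longest suffix of the coins that is a proper prefix of a codeword. Of this suffix it stores only the length, the last bit, and how the value bits read so far compare with the corresponding prefixes of the interval endpoints. We keep only reachable states. The state depends only on the last $R$ coins, so any $R$ coins lead all states to the same state.

### B.3 Proof of Lemma 4

Take one copy of the space of Section B.1 for each state, and let $d$ be the total dimension. For a coin $b$, define $\bar B_b$ as follows. If $b$ leads from state $q$ to state $q'$ and emits $a$, then $\bar B_b$ maps copy $q$ into copy $q'$ by $A_a$. Put
$$H=2\max(1,|\bar B_0|,|\bar B_1|),\qquad C'=C(R+1)H^{R+1},\qquad B_b=\bar B_b+\delta\,\mathrm{Id}.$$
Choose $\delta$ among the numbers $1/(2C'i)$, for $i=1,\dots,2d+1$, so that $B_0$ and $B_1$ are invertible. At most $2d$ choices fail. These two matrices form the fair pair.

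Fix the coins $b_1,\dots,b_N$. Let $q_t$ be the resulting states and $a_t$ the emissions, and choose $\rho_t$ as in Lemma 15. For any initial vector $X(0)$, put
$$X(t)=\rho_t^{-1}B_{b_t}X(t-1),\qquad\text{so that}\qquad M_NX(0)=\Bigl(\prod_t\rho_t\Bigr)X(N).$$
Let $\xi(t)$ be the component of $X(t)$ in copy $q_t$, let $y_t$ be the largest norm of the other components, and let $\hat S=\max_t|X(t)|$.

Any $R$ consecutive matrices $\bar B_b$ send all copies into the current one. Expanding the last $\min(t,R)$ steps therefore gives $y_t\le H^R(y_0+R\delta\hat S)$. Moreover,
$$|\xi(t)-\rho_t^{-1}A_{a_t}\xi(t-1)|\le Hy_{t-1}+2\delta\hat S\le H^{R+1}\bigl(y_0+(R+1)\delta\hat S\bigr).$$
Apply Lemma 15, and absorb the term $C'\delta\hat S\le\hat S/2$. This gives
$$\hat S\le2C'\Bigl(y_0+|v(0)|+\max_{j<h}|\alpha_j(N)|+|\alpha_h(N)|\Bigr),\tag{6}$$
where $\alpha_h(0)$ may replace $\alpha_h(N)$ if the $\rho_t$ equal the gains.

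We now use the min–max characterization of singular values three times, with $k=h+1$.

- Let the $\rho_t$ equal the gains. The conditions $y_0=0$ and $v(0)=0$ define a subspace of dimension $k$. On it, (6) gives $|X(0)|\le4C'|X(N)|$. Hence $\sigma_k(M_N)\ge\Gamma(w)/(4C'\sqrt d)$.
- With the same $\rho_t$, the conditions $\alpha_j(N)=0$ for $j<h$ define a subspace of codimension at most $k-1$. On it, the second form of (6) gives $|X(N)|\le6C'|X(0)|$. Hence $\sigma_k(M_N)\le6C'\sqrt d\,\Gamma(w)$.
- Let $\rho_t=1/2$ at every letter of level $h$. The conditions $\alpha_j(N)=0$ for $j\le h$ define a subspace of codimension at most $k$. On it, $|X(N)|\le4C'|X(0)|$. Hence $\sigma_{k+1}(M_N)\le4C'\sqrt d\,2^{-\#w}$.

This proves part 2 with $\Lambda=\log(6C'\sqrt d)$. The dimension is $(h+1)(m+1)$ times the number of states. Both $\log C$ and $\log H$ are $O(h\log(NK)+\log d)$, so $\Lambda=O(Rh\log(NK)+R\log d)$. This gives part 3 and shows that the construction takes polynomial time. ∎
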